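\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\db}{\bar\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Generic simplicity of the primitive spectrum in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent MSC numbers: 58J50, 32Q15, 47A55 \\
KEYWORDS: Hodge Laplacian, K\"ahler metrics, multiplicity of eigenvalues,
localized perturbation
\vspace{5mm}

\noindent {\small {\bf Abstract.} Let $(X,\omega_0)$ be a compact connected
K\"ahler manifold and $K\subset X$ a closed set with non-empty interior. We
show that for a residual set of potentials $\varphi$ supported in $K$, the
positive eigenvalues of the Hodge Laplacian of
$\omega_0+i\partial\db\varphi$ on primitive co-closed $(p,q)$-forms are
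simple. Moreover, two different bidegrees share no positive eigenvalue unless
they are complex conjugate. This proves a conjecture of Jakobson, Strohmaier
and Zelditch, in every dimension and every K\"ahler class. We deduce the
generic multiplicities of the positive eigenvalues on forms of arbitrary type.}
\end{quote}
\bigskip

\section{Introduction}

The Laplacian on functions has simple spectrum for a generic potential or
Riemannian metric \cite{Al,Uh,BW}. Results of the same type are known for
differential forms and spinors in dimension three \cite{EP,Da}, for co-exact
two-forms in dimension five \cite{GH}, and in the presence of a finite
symmetry group \cite{MS}. They say nothing about K\"ahler metrics in complex
dimension $n\ge2$. These metrics are not generic, and the K\"ahler identities
force their Laplacians on forms to have multiple eigenvalues. Jakobson,
Strohmaier and Zelditch analyzed these multiplicities and reduced the positive
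spectrum to that on primitive co-closed $(p,q)$-forms. They conjectured that
the latter is generically simple, see \cite[Remark~4.2]{JSZ} and the account
in \cite[Sec.~1.3]{GH}. For $n=1$ this is the classical result on conformal
changes of the metric \cite{BW}. We know of no proof for any $n\geq2$.

In this paper we prove the conjecture for all $n$. We also exclude
coincidences between different bidegrees, and we show that it is enough to
change the K\"ahler potential in an arbitrarily small ball. The complex
structure and the K\"ahler class stay fixed.

Our localization step follows the work of Exner and Yoshitomi on $\delta$-interactions
supported by a punctured surface \cite{EY}. They showed that a perturbation
confined to the $\epsilon$-neighbourhood of a point acts on a multiple
eigenvalue through a matrix of rank one, built from the values of the
eigenfunctions at that point, and they controlled the correction to the
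eigenfunctions by a compactness argument. We use K\"ahler potentials
concentrated at a point in a similar way. One such perturbation yields an
indefinite matrix, in general of high rank, but we shall see that each further
one compresses this matrix by a projection. After finitely many steps the rank
is one, or two if $p=q$. The result is stated as Theorem~\ref{main} in
Section~2 and proved in Section~3. Section~4 treats forms which need not be
primitive or co-closed.

\section{The main result}

We work under the following hypotheses:
\begin{description}
\item{(H.1)} $X$ is a compact connected complex manifold of complex dimension
$n\ge1$, and $\omega_0$ is a K\"ahler form on $X$.
\item{(H.2)} $K\subset X$ is a closed set whose interior $K^\circ$ is
non-empty.
\end{description}
Put
$$ \mathcal{P}:=\{\varphi\in C^\infty(X,\mathbb{R});\;
\mathrm{supp}\,\varphi\subset K,\ \omega_0+i\partial\db\varphi>0\}. $$
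In the $C^\infty$ topology this is an open subset of a Fr\'echet space, hence
a Baire space. We shall refer to a point of $\mathcal P$ by its K\"ahler form
$\omega=\omega_0+i\partial\db\varphi$. For $K=X$ we get in this way all
K\"ahler forms in the class of $\omega_0$.

Let $\Omega^{a,b}$ be the space of smooth $(a,b)$-forms, $L:=\omega\wedge\cdot$
and $\Lambda:=L^*$. We use the following standard facts
\cite[Secs.~1.2 and 3.1]{Hu}. The operator
$$ \Delta:=\db\db^*+\db^*\db=\partial\partial^*+\partial^*\partial
=\tfrac12(dd^*+d^*d) $$
preserves the bidegree and commutes with $\partial,\db,L$ and their adjoints.
Furthermore, $\partial$ anticommutes with $\db^*$, and
\begin{equation}\label{kahler}
[\Lambda,\partial]=i\db^*,\qquad [\Lambda,\db]=-i\partial^*,\qquad
[\Lambda,L]=n-k\ \text{ on $k$-forms}.
\end{equation}
A form $\beta$ is primitive if $\Lambda\beta=0$. Primitive forms of degree
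greater than $n$ vanish. If $\beta$ is primitive of type $(a,b)$ and
$l=a+b\le n$, then $L^{n-l+1}\beta=0$ and
\begin{equation}\label{HR}
c_{a,b}\,\beta\wedge\bar\beta\wedge\omega^{n-l}=(n-l)!\,|\beta|^2\,dV,\qquad
c_{a,b}:=i^{a-b}(-1)^{l(l-1)/2},
\end{equation}
where $dV=\omega^n/n!$.

For $\lambda>0$ we define
\begin{align*}
\E^{a,b}(\lambda)&:=\{\beta\in\Omega^{a,b};\;\Delta\beta=\lambda\beta\},\\
E^{p,q}(\lambda)&:=\{\alpha\in\E^{p,q}(\lambda);\;\Lambda\alpha=0,\
d^*\alpha=0\},\qquad d^{p,q}(\lambda):=\dim_{\mathbb C}E^{p,q}(\lambda).
\end{align*}
Complex conjugation shows that $d^{p,q}=d^{q,p}$. By (\ref{kahler}), a
$(p,q)$-form $\alpha$ belongs to $E^{p,q}(\lambda)$ if and only if
\begin{equation}\label{traces}
\Lambda\alpha=0,\qquad\Lambda\partial\alpha=0,\qquad\Lambda\db\alpha=0,\qquad
\Lambda\, i\partial\db\alpha=-\lambda\alpha .
\end{equation}
Indeed, given the first condition, the next two mean that
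$\db^*\alpha=\partial^*\alpha=0$, and then
$\Lambda\,i\partial\db\alpha=-\db^*\db\alpha=-\Delta\alpha$.

The numbers $d^{p,q}(\lambda)$ determine all multiplicities of $\lambda$. We
recall the reason, cf.\ \cite{JSZ}. Let $C$ consist of the forms in the
eigenspace $\E=\bigoplus\E^{a,b}(\lambda)$ which are annihilated by
$\partial^*$ and $\db^*$. The anticommutation relations give
$\E=C\oplus\partial C\oplus\db C\oplus\partial\db C$, the maps
$\partial,\db,\partial\db$ being injective on $C$. It follows from
(\ref{kahler}) that $\Lambda$ and $L':=L+\lambda^{-1}i\partial\db$ preserve
$C$, and that $[\Lambda,L']=n-1-k$ on its $k$-forms. By the representation
theory of $\mathfrak{sl}_2$, we have $d^{p,q}=0$ for $p+q\ge n$, and $C$ is
the direct sum of the spaces $(L')^jE^{p,q}\cong E^{p,q}$ with
$0\le j\le n-1-p-q$. Hence
\begin{equation}\label{gen}
\sum_{a,b}\dim\E^{a,b}(\lambda)\,\sigma^a\tau^b
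=\sum_{p+q\le n-1}d^{p,q}(\lambda)\,Q_{p,q}(\sigma,\tau),
\end{equation}
where
$$ Q_{p,q}(\sigma,\tau):=(1+\sigma)(1+\tau)\,\sigma^p\tau^q
\sum_{j=0}^{n-1-p-q}(\sigma\tau)^j . $$
The polynomials $Q_{p,q}$ are linearly independent, because their terms of
lowest degree are distinct monomials. Thus, conversely, the dimensions of the
spaces $\E^{a,b}(\lambda)$ determine the numbers $d^{p,q}(\lambda)$.

\begin{theorem}\label{main}
Suppose that (H.1) and (H.2) hold. There is a residual, hence dense, set
$\mathcal{R}\subset\mathcal{P}$ with the following property. For every
$\omega\in\mathcal{R}$ and every positive eigenvalue $\lambda$ of $\Delta$
there is a pair $p\ge q$ such that
$$ d^{p,q}(\lambda)=d^{q,p}(\lambda)=1,\qquad d^{p',q'}(\lambda)=0\quad
\text{for}\quad (p',q')\ne(p,q),(q,p). $$
In particular, all positive eigenvalues of $\Delta$ on primitive co-closed
$(p,q)$-forms are simple.
\end{theorem}

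The eigenvalue zero has to be excluded, since its multiplicities are fixed by
the Hodge numbers. The coincidence between $(p,q)$ and $(q,p)$ cannot be
removed either.

Let us explain why first-order perturbation theory does not settle the matter.
We have only one real function at our disposal. As we shall see, the
derivative of an eigenvalue with respect to this function has the density
\begin{equation}\label{h}
h(\alpha):=\lambda^2|\alpha|^2-\lambda|\partial\alpha|^2-\lambda|\db\alpha|^2
+|\partial\db\alpha|^2 ,
\end{equation}
where $\alpha$ is a normalized eigenform. For functions this variation was
computed in \cite{AJK}. The value of $h$ at a point plays the role of the
matrix $(\varphi_i(0)\overline{\varphi_j(0)})$ of \cite{EY}. A matrix of rank
one and size at least two is never a multiple of the identity, but there is no
such algebraic obstacle for the indefinite form (\ref{h}).

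We therefore use the fact that an eigenvalue which cannot be split gives an
identity valid for all nearby metrics, and we differentiate this identity
along concentrated perturbations. A second differentiation of this kind was
used for the Stokes system in \cite{CKL}, and it is related to Henry's method
of rapidly oscillating functions \cite{He}. In our case the resulting identity
has the same form as the original one, so the procedure can be repeated
without computing any higher variation.

\section{Proof of Theorem~\ref{main}}

Let $\lambda_j(\omega)$ be the $j$-th positive eigenvalue of $\Delta$ on the
space of all forms, counted with multiplicity, and let $M_j(\omega)$ be its
multiplicity. The eigenvalues on each $\Omega^{a,b}$ are continuous in
$\omega$, and the dimension of the kernel is constant. Hence $M_j$ is upper
semicontinuous. Being a positive integer, it attains its minimum on any
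non-empty open set and is constant near each minimizer. The set $\mathcal R_j$
of points near which $M_j$ is constant is thus open and dense in $\mathcal P$.
We put $\mathcal R:=\bigcap_j\mathcal R_j$, and it remains to prove the
assertion for the eigenvalue $\lambda_j$ at a point of $\mathcal R_j$.

Such a point has an open neighbourhood $\mathcal U$ on which
$\lambda=\lambda_j(\omega)$ is the only eigenvalue in a fixed open interval,
and on which the dimensions of all $\E^{a,b}(\lambda)$ are constant. By
(\ref{gen}) the numbers $d^{p,q}(\lambda)$ are constant on $\mathcal U$ as
well. We drop $\lambda$ from the notation. By a \emph{primitive eigenform} we
mean a non-zero element of one of the spaces $E^{p,q}$.

Take $\omega\in\mathcal U$ and a real $\varphi\in C_0^\infty(K^\circ)$, and
set
$$ \eta:=i\partial\db\varphi,\qquad \omega_t:=\omega+t\eta $$
for small $t$. A dot will denote the derivative at $t=0$. The Riesz
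projections of the isolated eigenvalue are smooth in $t$ in every Sobolev
norm, cf.\ \cite{Ka,KS}. Hence $\lambda(t)$ is smooth and the spaces
$\E^{p,q}$ form a smooth vector bundle over the $t$-interval. The spaces
$E^{p,q}$ are the kernels of $(\Lambda,d^*)$ on this bundle and have constant
dimension, so they form a smooth subbundle. Any $\alpha\in E^{p,q}$ thus
extends to a smooth family $\alpha(t)$ of primitive eigenforms. Subtracting
$t$ times another such family, we arrange that
\begin{equation}\label{perp}
w:=\dot\alpha\quad\text{is orthogonal to }E^{p,q}.
\end{equation}

\medskip
We begin with the variational formula
\begin{equation}\label{var}
\dot\lambda\,\|\alpha\|^2=\int_X\varphi\,h(\alpha)\,dV .
\end{equation}
Put $k:=p+q$, $m:=n-1-k\ge0$, $\mu:=\lambda/(m+1)$ and
$\Theta:=i\partial\db\alpha$. By (\ref{kahler}) and (\ref{traces}) the form
$\gamma:=\Theta+\mu L\alpha$ is primitive of degree $k+2$. In particular,
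$\gamma=0$ if $m=0$. In all cases we get $L^m\gamma=0$, that is,
\begin{equation}\label{pencil}
\omega^m\wedge i\partial\db\alpha+\mu\,\omega^{m+1}\wedge\alpha=0 .
\end{equation}
This holds for every $t$. We differentiate it, multiply by $c\,\bar\alpha$
with $c:=c_{p,q}$, and integrate over $X$. The terms containing $w$ vanish by
the Stokes theorem and the complex conjugate of (\ref{pencil}). In the terms
containing $\eta$ we integrate by parts twice and use $d\Theta=0$. In view of
(\ref{HR}) the result is
\begin{equation}\label{var1}
m!\,\dot\lambda\,\|\alpha\|^2=-c\int_X\varphi\,\Big(
m\,\omega^{m-1}\wedge\Theta\wedge\bar\Theta
+\lambda\,\omega^m\wedge i\partial\db(\alpha\wedge\bar\alpha)\Big),
\end{equation}
the first term being absent if $m=0$. Now
$$ i\partial\db(\alpha\wedge\bar\alpha)=\Theta\wedge\bar\alpha
+\alpha\wedge\bar\Theta
+i(-1)^k\big(\partial\alpha\wedge\overline{\partial\alpha}
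-\db\alpha\wedge\overline{\db\alpha}\,\big), $$
while $c_{p+1,q}=-c_{p,q+1}=i(-1)^kc$ and $c_{p+1,q+1}=-c$. Applying
(\ref{HR}) to the primitive forms $\alpha,\partial\alpha,\db\alpha,\gamma$ and
using (\ref{pencil}), we find
\begin{align*}
c\,m\,\omega^{m-1}\wedge\Theta\wedge\bar\Theta
&=m!\,\big(m(m+1)\mu^2|\alpha|^2-|\gamma|^2\big)\,dV
=m!\,\big(\lambda^2|\alpha|^2-|\Theta|^2\big)\,dV,\\
c\,\omega^m\wedge i\partial\db(\alpha\wedge\bar\alpha)
&=m!\,\big(|\partial\alpha|^2+|\db\alpha|^2-2\lambda|\alpha|^2\big)\,dV .
\end{align*}
In the first line we have also used
$|\Theta|^2=|\gamma|^2+(m+1)\mu^2|\alpha|^2$. Substitution into (\ref{var1})
gives (\ref{var}).

The number $\dot\lambda$ does not depend on $\alpha$, and $\varphi$ is
arbitrary. Consequently, the function $h(\alpha)/\|\alpha\|^2$ on $K^\circ$ is
the same for all primitive eigenforms, whatever their bidegree.

\medskip
To derive further identities of this kind we need some notation. Let
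$V=\mathbb C^n$ have the orthonormal basis $f_1,\dots,f_n$. Let $\F$ be the
exterior algebra of $V\oplus\bar V$, with the monomials $f_I\wedge\bar f_J$ as
an orthonormal basis, and let $\Lambda$ act on $\F$ as the adjoint of
multiplication by $i\sum f_j\wedge\bar f_j$. A \emph{unitary coframe} at $x$
is a basis $e=(e_1,\dots,e_n)$ of $(1,0)$-covectors such that
$\omega(x)=i\sum e_j\wedge\bar e_j$. It identifies the value at $x$ of any
form $\beta$ with an element $\beta_e\in\F$, preserving the norm and the
action of $\Lambda$. With a primitive eigenform $\alpha$ we associate
$$ \beta^1:=\lambda\alpha,\quad\beta^2:=\sqrt\lambda\,\partial\alpha,\quad
\beta^3:=\sqrt\lambda\,\db\alpha,\quad\beta^4:=i\partial\db\alpha . $$
For a Hermitian operator $H$ on $\F$ we put
$$ h_{H,e}(\alpha):=\sum_{r=1}^4s_r\langle H\beta^r_e,\beta^r_e\rangle,\qquad
(s_1,s_2,s_3,s_4):=(1,-1,-1,1). $$
We call $H$ \emph{admissible} if, for every $\omega\in\mathcal U$, every
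$x\in K^\circ$ and every unitary coframe $e$ at $x$, the number
$h_{H,e}(\alpha)/\|\alpha\|^2$ is the same for all primitive eigenforms
$\alpha$. The admissible operators form a real vector space, and we have just
seen that it contains the identity.

For a unit vector $v\in V$ let $N_v:=(v\wedge)(v\wedge)^*$ and
$\bar N_v:=(\bar v\wedge)(\bar v\wedge)^*$. These are commuting orthogonal
projections, and
$$ \Pi_v:=(N_v-\bar N_v)^2=N_v+\bar N_v-2N_v\bar N_v $$
projects onto the forms containing exactly one of the factors $v,\bar v$. The
operator $N_v-\bar N_v$ generates the action on $\F$ of the unitary maps of
$V$ which rotate $v$ and fix $v^\perp$. Therefore $\Pi_v$ commutes with
$\Lambda$. The central claim of the proof is that
\begin{equation}\label{claim}
\text{if $H$ is admissible, then so is $\Pi_vH+H\Pi_v$ for every $v$.}
\end{equation}

To prove it, fix $\omega\in\mathcal U$, a point $x_0\in K^\circ$ and a unitary
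coframe $e$ at $x_0$. Choose holomorphic coordinates $z$ centred at $x_0$ with
$dz_j=e_j$ there, and extend $e$ to a smooth field of unitary coframes near
$x_0$. Take a real, even, non-zero function $F\in C_0^\infty(\mathbb C^n)$,
and apply the preceding construction to
$$ \varphi(z)=\varphi_\epsilon(z):=\epsilon^2F(z/\epsilon). $$
The form $\eta$ is then bounded uniformly in $\epsilon$ and supported in a
ball of radius $\OO(\epsilon)$. Let $\alpha\in E^{p,q}$ have norm one. By
(\ref{var}) and (\ref{perp}),
\begin{equation}\label{small}
\|\eta\|=\OO(\epsilon^n),\qquad\dot\lambda=\OO(\epsilon^{2n+2}),\qquad
\frac{d}{dt}\|\alpha(t)\|^2_{\omega_t}\Big|_{t=0}=\OO(\epsilon^{2n})
\end{equation}
as $\epsilon\to0$. Here $\|\cdot\|$ is the $L^2$ norm, and $\|\cdot\|_{-1}$
will be the $H^{-1}$ norm.

We first show that the correction $W:=(w,\partial w,\db w,\partial\db w)$
satisfies
\begin{equation}\label{bound}
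\|W\|=\OO(\epsilon^n).
\end{equation}
The operator $\Lambda$ depends algebraically on $\omega$, so
$|\dot\Lambda|\le C|\eta|$ pointwise. Differentiating (\ref{traces}) and using
(\ref{small}) we get
\begin{equation}\label{lin}
\|\Lambda w\|+\|\Lambda\partial w\|+\|\Lambda\db w\|
+\|\Lambda\,i\partial\db w+\lambda w\|=\OO(\epsilon^n).
\end{equation}
Since $\db+\db^*$ is elliptic and $i\db^*=\Lambda\partial-\partial\Lambda$,
every smooth form $\beta$ obeys
$$ \|\beta\|\le C\big(\|\Lambda\beta\|+\|\partial\beta\|_{-1}
+\|\db\beta\|_{-1}+\|\beta\|_{-1}\big). $$
We apply this to the four components of $W$. For the last one (\ref{lin})
leaves an additional term $\lambda\|w\|$, which is controlled by the estimate
for the first one. We obtain
\begin{equation}\label{garding}
\|W\|\le C\big(\epsilon^n+\|W\|_{-1}\big).
\end{equation}
Assume that $\epsilon^{-n}\|W\|\to\infty$ along a sequence $\epsilon\to0$. The
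embedding $L^2\subset H^{-1}$ is compact, so a subsequence of $W/\|W\|$
converges weakly in $L^2$ and strongly in $H^{-1}$. The limit has the form
$(w_0,\partial w_0,\db w_0,\partial\db w_0)$, and it is non-zero by
(\ref{garding}). By (\ref{lin}), $w_0$ satisfies (\ref{traces}) in the sense
of distributions. Hence $\Delta w_0=\lambda w_0$, so $w_0$ is smooth and lies
in $E^{p,q}$. It is also orthogonal to $E^{p,q}$ by (\ref{perp}). This
contradiction proves (\ref{bound}). Together with (\ref{small}) it gives
\begin{equation}\label{bound2}
\|\dot\beta^r\|+\|\partial\dot\beta^r\|+\|\db\dot\beta^r\|=\OO(\epsilon^n),
\qquad r=1,\dots,4 .
\end{equation}

Next we find the shape of the correction on the scale $\epsilon$. Write
$\eta=i\sum\eta_{jl}\,e_j\wedge\bar e_l$ and identify $\eta$ with the
Hermitian matrix $(\eta_{jl})$. With $S:=(1+t\eta)^{1/2}$, the forms
$e^t_l:=\sum_jS_{jl}e_j$ make up a unitary coframe $e^t$ for $\omega_t$. Put
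$$ u^r:=\frac{d}{dt}\big(\beta^r(t)\big)_{e^t}\Big|_{t=0}. $$
Let $\rho(\eta)$ be the derivation of $\F$ which acts as $\eta$ on $V$ and as
its complex conjugate on $\bar V$. Then
\begin{equation}\label{frame}
(\dot\beta^r)_e=u^r+\tfrac12\rho(\eta)\beta^r_e .
\end{equation}
In a unitary coframe $\Lambda$ does not depend on $t$, so (\ref{traces})
implies
\begin{equation}\label{utraces}
\Lambda u^1=\Lambda u^2=\Lambda u^3=0,\qquad\Lambda u^4=-u^1 .
\end{equation}

Consider the functions $y\mapsto u^r(\epsilon y)$, extended by zero where
$\epsilon y$ leaves a fixed small coordinate ball. By (\ref{small}),
(\ref{bound2}) and (\ref{frame}) they are bounded in $L^2(\mathbb C^n,\F)$.
Along a sequence $\epsilon\to0$ they converge weakly to functions $U^r$, which
again satisfy (\ref{utraces}). The coframe $e(\epsilon y)$ tends to $dz$
locally uniformly. Hence the coefficients of $\dot\beta^r(\epsilon y)$ in the
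coordinate basis converge weakly on bounded sets to
$$ G^r:=U^r+\tfrac12\rho(\eta_F)B^r,\qquad
\eta_F:=\Big(\frac{\partial^2F}{\partial y_j\partial\bar y_l}\Big),\qquad
B^r:=\beta^r_e(x_0). $$
Differentiation in $y$ brings a factor $\epsilon$. It therefore follows from
(\ref{bound2}) that $\partial G^r=\db G^r=0$ on $\mathbb C^n$.

These equations can be solved by the Fourier transform. For a real covector
$\xi\ne0$ let $\zeta\in V$ be its $(1,0)$-part, and put $v:=\zeta/|\zeta|$ and
$\kappa(\xi):=-|\zeta|^2\hat F(\xi)$. The transform of $\rho(\eta_F)$ is
$\kappa\,(N_v+\bar N_v)$. Thus for almost every $\xi$ the vectors $\hat U^r$
satisfy (\ref{utraces}), and
\begin{equation}\label{symbol}
v\wedge\hat G^r=\bar v\wedge\hat G^r=0,\qquad
\hat G^r=\hat U^r+\tfrac12\kappa\,(N_v+\bar N_v)B^r .
\end{equation}
We assert that the only solution is
\begin{equation}\label{solution}
\hat U^r(\xi)=-\tfrac12\kappa(\xi)\,\Pi_vB^r .
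\end{equation}
These vectors satisfy (\ref{utraces}), because the $B^r$ do and $\Pi_v$
commutes with $\Lambda$. They give $\hat G^r=\kappa N_v\bar N_vB^r$, which is
annihilated by $v\wedge$ and $\bar v\wedge$. As for uniqueness, the difference
of two solutions has by (\ref{symbol}) the form $D^r=iv\wedge\bar v\wedge D^r_0$,
where $D_0^r$ contains neither $v$ nor $\bar v$. The component of
$\Lambda D^r$ containing neither $v$ nor $\bar v$ equals $D^r_0$. Hence
(\ref{utraces}) yields first $D^1=D^2=D^3=0$ and then $D^4=0$.

Now let $H$ be admissible, and let $\alpha,\tilde\alpha$ be two primitive
eigenforms of norm one, possibly of different bidegrees. We use the same
sequence $\epsilon\to0$ for both, and mark by a tilde the quantities belonging
to $\tilde\alpha$. For each fixed $\epsilon$ and small $t$ we have
$\omega_t\in\mathcal U$, and therefore
$$ \frac{h_{H,e^t}(\alpha(t))}{\|\alpha(t)\|^2_{\omega_t}}
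=\frac{h_{H,e^t}(\tilde\alpha(t))}{\|\tilde\alpha(t)\|^2_{\omega_t}} $$
at every point near $x_0$. We differentiate at $t=0$, evaluate at
$z=\epsilon y$ and pass to the weak limit. The denominators do not contribute
in view of (\ref{small}), and we get
$$ \sum_rs_r\,2\,\mathrm{Re}\langle HU^r(y),B^r\rangle
=\sum_rs_r\,2\,\mathrm{Re}\langle H\tilde U^r(y),\tilde B^r\rangle $$
for almost every $y$. The function $\kappa$ is real and even, and
$\Pi_{-v}=\Pi_v$. By (\ref{solution}), the Fourier transform of the last
identity thus reads
$$ \kappa(\xi)\,h_{\Pi_vH+H\Pi_v,\,e}(\alpha)
=\kappa(\xi)\,h_{\Pi_vH+H\Pi_v,\,e}(\tilde\alpha), $$
with $e$ taken at $x_0$. Since $\hat F$ is real-analytic and not identically
zero, we may cancel $\kappa(\xi)$ for almost every $\xi$. By continuity the
equality holds for all unit vectors $v$. As $\omega$, $x_0$ and $e$ were
arbitrary, (\ref{claim}) is proved.

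\medskip
The rest of the argument is mainly linear algebra. If
$T(H):=\Pi_vH+H\Pi_v$, then
$$ \Pi_vH\Pi_v=\tfrac12\big(T^2(H)-T(H)\big),\qquad
(1-\Pi_v)H(1-\Pi_v)=H-T(H)+\Pi_vH\Pi_v . $$
Starting from the identity, we infer from (\ref{claim}) that $A^*A$ is
admissible whenever $A$ is a finite product of operators of the form $\Pi_v$
or $1-\Pi_v$.

Among the pairs $p\ge q$ with $d^{p,q}>0$ choose those with the largest
$k=p+q$, and among these the one with the largest $p$. Recall that $k+1\le n$.
We say that an index $j$ is \emph{single} in a monomial if exactly one of
$f_j,\bar f_j$ occurs in it. The operator
$$ R:=\Pi_{f_1}\cdots\Pi_{f_{k+1}}(1-\Pi_{f_{k+2}})\cdots(1-\Pi_{f_n}) $$
projects onto the span of the monomials whose single indices are exactly
$1,\dots,k+1$. For $1\le j\le k$ put $f:=f_j$, $g:=f_{j+1}$ and
$$ A_j:=\Pi_{v''}\Pi_{v'},\qquad v':=\frac{f+g}{\sqrt2},\qquad
v'':=\frac{f+ig}{\sqrt2}. $$
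Both projections act only on the factors $f,g,\bar f,\bar g$, and both fix
$f\wedge g$ and $\bar f\wedge\bar g$. With $a':=(f-g)/\sqrt2$ and
$a'':=(f-ig)/\sqrt2$ we have
\begin{align*}
f\wedge\bar g+g\wedge\bar f&=v'\wedge\bar v'-a'\wedge\bar a',\\
f\wedge\bar g-g\wedge\bar f&=a'\wedge\bar v'-v'\wedge\bar a'
=i\,(v''\wedge\bar v''-a''\wedge\bar a'').
\end{align*}
The first of these forms is annihilated by $\Pi_{v'}$. The second is fixed by
$\Pi_{v'}$ and annihilated by $\Pi_{v''}$. Hence $A_j$ fixes a monomial in the
range of $R$ if the indices $j$ and $j+1$ are both barred or both unbarred in
it, and annihilates it otherwise. It follows that
$$ A:=\Big(\prod_{1\le j\le k,\ j\ne p+1}A_j\Big)R $$
maps each monomial either to itself or to zero. Thus $A=A^*A$ is an admissible
orthogonal projection.

The monomials in the range of $A$ have degrees $k+1,k+3,\dots$. With
$I:=\{1,\dots,p+1\}$ and $J:=\{p+2,\dots,k+1\}$, those of degree $k+1$ are
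\begin{equation}\label{monomials}
f_I\wedge\bar f_J,\qquad\bar f_I\wedge f_J,\qquad f_I\wedge f_J,\qquad
\bar f_I\wedge\bar f_J .
\end{equation}
If $q=0$, the last two repeat the first two. Each of them has a bidegree
$(a,b)$ with $\max(a,b)\ge p+1$.

Let $\nu(e)$ be the common value of $h_{A,e}(\alpha)/\|\alpha\|^2$. Denote by
$\theta_e(\beta)$ and $\theta'_e(\beta)$ the coefficients of
$f_I\wedge\bar f_J$ and $\bar f_I\wedge f_J$ in $\beta_e$. For
$\alpha\in E^{p,q}$ only $\beta^2$ and $\beta^3$ have degree $k+1$, and
comparing their bidegrees with (\ref{monomials}) we get
\begin{equation}\label{rankone}
\nu(e)\,\|\alpha\|^2=-\lambda\,|\theta_e(\partial\alpha)|^2
-\lambda\,\delta_{p,q}\,|\theta'_e(\db\alpha)|^2 .
\end{equation}
For $p>q$ the right-hand side is the form of rank one that we were looking
for.

Two observations show that it does not vanish identically. First, the
primitive forms of type $(p+1,q)$ in $\F$ make up an irreducible
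representation of $U(n)$. Indeed, by Pieri's rule the space of all forms of
this type has $q+1$ irreducible summands, and this is also the number of
summands in its Lefschetz decomposition. The monomial $f_I\wedge\bar f_J$ is
primitive, and so is $\partial\alpha$. Hence
\begin{equation}\label{irr}
\theta_e(\partial\alpha)=0\ \text{ for all unitary coframes $e$ at $x$}
\quad\Longrightarrow\quad\partial\alpha(x)=0 .
\end{equation}
Second, a solution of $\Delta\alpha=\lambda\alpha$ on a connected manifold
which vanishes on a non-empty open set vanishes everywhere \cite{Ar,AKS}.
Since $\lambda\alpha=\partial^*\partial\alpha$, we see that
\begin{equation}\label{ucp}
\{x;\;\partial\alpha(x)=0\}\ \text{ is closed and nowhere dense for }\
0\ne\alpha\in E^{p,q}.
\end{equation}
By (\ref{rankone})--(\ref{ucp}) there are a point of $K^\circ$ and a unitary
coframe $e$ at it with $\nu(e)<0$.

Suppose that $\tilde\alpha\in E^{p',q'}$ is non-zero, where $p'\ge q'$ and
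$(p',q')\ne(p,q)$. If $p'+q'<k$, then of the four forms $\tilde\beta^r$ only
$\tilde\beta^4$ can have degree at least $k+1$, so
$h_{A,e}(\tilde\alpha)\ge0$. If $p'+q'=k$, then $p'<p$. The forms of degree
$k+1$ are now $\tilde\beta^2$ and $\tilde\beta^3$, and their bidegrees satisfy
$\max(a,b)\le p$, so $h_{A,e}(\tilde\alpha)=0$. Both cases contradict
$\nu(e)<0$. Together with $d^{p',q'}=d^{q',p'}$, this shows that $(p,q)$ and
$(q,p)$ are the only bidegrees present.

If $p>q$, then by (\ref{rankone}) the linear functional
$\alpha\mapsto\theta_e(\partial\alpha)$ is injective on $E^{p,q}$, so
$d^{p,q}=1$. Finally, let $p=q$ and assume that $d^{p,p}\ge2$. The space
$E^{p,p}$ is invariant under conjugation, and hence it contains two real
orthonormal forms $\alpha_1,\alpha_2$. For real $\alpha$ we have
$\theta'_e(\db\alpha)=\overline{\theta_e(\partial\alpha)}$. Applying
(\ref{rankone}) to real linear combinations of $\alpha_1$ and $\alpha_2$, we
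find that the numbers $\theta_j:=\theta_e(\partial\alpha_j)$ satisfy
$|\theta_1|=|\theta_2|$ and $\mathrm{Re}\,\theta_1\bar\theta_2=0$. Therefore
$$ \theta_e\big(\partial(\alpha_1+i\alpha_2)\big)\;
\theta_e\big(\partial(\alpha_1-i\alpha_2)\big)=\theta_1^2+\theta_2^2=0 $$
for every unitary coframe $e$ at every $x\in K^\circ$. For fixed $x$ both
factors are real-analytic functions of $e$ on the connected manifold $U(n)$,
so one of them vanishes identically. By (\ref{irr}), the open set $K^\circ$ is
then covered by the zero sets of the two forms
$\partial(\alpha_1\pm i\alpha_2)$. This is impossible in view of (\ref{ucp}).
Hence $d^{p,p}=1$, and the proof is complete. \QED

\section{Forms of arbitrary type}

Formula (\ref{gen}) holds for every K\"ahler metric, and Theorem~\ref{main}
says that generically its right-hand side is as small as conjugation permits.
We can therefore describe the positive eigenspaces without any restriction on
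the forms.

\begin{theorem}\label{all}
Suppose that (H.1) and (H.2) hold, and let $\omega\in\mathcal R$.
\begin{description}
\item{(i)} For each positive eigenvalue $\lambda$ there is a pair $p\ge q$,
$p+q\le n-1$, such that $\dim\E^{a,b}(\lambda)$ is the coefficient of
$\sigma^a\tau^b$ in $Q_{p,p}$ if $p=q$, and in $Q_{p,q}+Q_{q,p}$ if $p>q$. The
total multiplicity of $\lambda$ is $4(n-2p)$ or $8(n-p-q)$, respectively.
\item{(ii)} If $a$ or $b$ belongs to $\{0,n\}$, all positive eigenvalues on
$\Omega^{a,b}$ are simple. This applies in particular to functions. For the
other bidegrees the largest multiplicity of a positive eigenvalue is two.
\item{(iii)} Every positive eigenvalue on one-forms has multiplicity exactly
two.
\end{description}
\end{theorem}

\noindent{\sl Proof.} Assertion (i) follows from Theorem~\ref{main} and
(\ref{gen}). Among the polynomials in (i), only $Q_{0,0}$ and
$Q_{1,0}+Q_{0,1}$ have linear terms. In both cases these terms are
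$\sigma+\tau$, which gives (iii).

Setting $\tau=0$ in one of the polynomials in (i) gives either zero or
$(1+\sigma)\sigma^p$. This proves simplicity for $b=0$. The cases $a=0$, $a=n$
and $b=n$ follow by conjugation and Hodge duality. In general, the coefficient
of $\sigma^a\tau^b$ in $Q_{p,q}$ is at most two if $a-b=p-q$, at most one if
$a-b=p-q\pm1$, and zero otherwise. For $p>q$ the polynomials $Q_{p,q}$ and
$Q_{q,p}$ can share a monomial only if $p-q=1$ and $a=b$, and then both
coefficients are at most one. Hence no multiplicity on $\Omega^{a,b}$ exceeds
two.

To see that this value occurs, we may assume that $1\le b\le a\le n-1$. Put
$p:=a-b$. Since $p<n$, there is an eigenform $\beta\in\Omega^{p,0}$ with
$\partial\beta\ne0$. Its eigenvalue $\lambda$ is positive, and
$\partial^*\partial\beta$ is a non-zero element of $E^{p,0}(\lambda)$. The
coefficient of $\sigma^a\tau^b$ in $Q_{p,0}$ equals two, because
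$1\le b\le n-1-p$. \QED
\vspace{1em}

Several questions remain open. We do not know the codimension of the set of
K\"ahler metrics for which two eigenvalues of the same bidegree cross. The
Wigner--von Neumann rule suggests two for $p=q$ and three for $p\ne q$. One
may also ask for an analogue of Theorem~\ref{main} for forms with values in a
Hermitian holomorphic bundle, where the curvature enters the density
(\ref{h}). Finally, our argument needs perturbations of small support, and so
it gives no information about finite-dimensional families such as those of
K\"ahler--Einstein metrics.

\end{document}
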